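\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Characterising measure-hyperfiniteness for lattices in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a cocompact lattice in a product of trees induces a measure-hyperfinite equivalence relation on the set of components of the Roller boundary, and we show that in all other cases the relation is not even treeable. The latter happens for all simple and all residually finite irreducible lattices, which gives a negative answer to a question of Oyakawa.
\end{abstract}

\maketitle

\section{Introduction}

Oyakawa proved that a proper cocompact action on a product of trees induces a hyperfinite equivalence relation on the Roller boundary, and asked whether the same holds for the set of components of that boundary \cite[Theorem 1.1, Question 3.4]{Oy}. As explained there, this is true for virtually special actions, and it can fail for proper actions that are not cocompact. In this note we answer the question in the negative, and we identify the obstruction as the non-amenability of a canonical quotient of the group.

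Let $T_1,\dots,T_n$ be locally finite trees, each with no leaves and infinitely many ends, and let the group $G$ act properly and cocompactly on the cube complex $X=T_1\times\dots\times T_n$. A point of the Roller boundary of $X$ is a tuple whose $i$-th entry is a vertex or an end of $T_i$, with at least one entry an end. Two such points lie in the same \emph{component} if only finitely many hyperplanes separate them. Hence, writing $[n]=\{1,\dots,n\}$, the set of components is
\[ \mathcal C=\coprod_{\emptyset\neq I\subseteq[n]}\partial_I, \qquad\text{where}\quad \partial_I=\prod_{i\in I}\partial T_i. \]
We denote by $E$ the orbit equivalence relation of $G$ on $\mathcal C$. The exit measures of non-backtracking random walks on the trees give a measure class on $\mathcal C$, which we call \emph{visual} (see Subsection \ref{subsec:free}).

Let $K_j$ be the subgroup of those elements of $G$ that preserve all factors and act trivially on all of them except possibly $T_j$. The product $N=K_1\cdots K_n$ is normal in $G$, and $G$ is called \emph{reducible} if $G/N$ is finite.

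A countable Borel equivalence relation is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes, and \emph{treeable} if its classes are the components of a Borel forest. It is \emph{measure-hyperfinite} (resp.\ \emph{measure-treeable}) if every Borel probability measure has a conull Borel set on which the relation is hyperfinite (resp.\ treeable).

\begin{theorem}\label{thm:main}
For $G$ and $X$ as above, the following are equivalent.
\begin{enumerate}
\item $G/N$ is amenable.
\item $E$ is measure-hyperfinite.
\item $E$ is measure-treeable.
\item $E$ is treeable on a Borel set of full visual measure.
\end{enumerate}
Moreover, if $G/N$ is finite then $E$ is hyperfinite.
\end{theorem}

Burger and Mozes constructed simple groups acting freely and cocompactly on products of two regular trees \cite{BM}, so the first part of the next corollary settles Oyakawa's question. The second part applies, for instance, to arithmetic lattices.

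\begin{cor}\label{cor:main}
If $n\geq2$ and $G$ is simple, then $E$ is not treeable, and hence not hyperfinite. If $G$ is residually finite, then the following are equivalent.
\begin{enumerate}
\item $G$ is reducible.
\item $E$ is hyperfinite.
\item $E$ is treeable.
\end{enumerate}
\end{cor}

There are lattices for which $G/N$ is infinite and amenable, see Proposition \ref{prop:example}. For these we prove only that $E$ is measure-hyperfinite, and we do not know whether it is hyperfinite.

The failure of hyperfiniteness is analogous to Zimmer's theorem on non-amenable actions of dense subgroups of Lie groups \cite{Zi}, and the failure of treeability is in the spirit of Adams' indecomposability theorem \cite{Ad}. Our argument uses no algebraic structure on the lattice.

\subsection*{Outline}
In Section \ref{sec:tree} we show that the boundary actions are essentially free, and then use a cost computation to show that treeability forces certain vertex stabilisers to be amenable, see Proposition \ref{prop:tree_to_amen}.

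In Section \ref{sec:amen} we compare these stabilisers with $G/N$ and prove Theorem \ref{thm:main}. We then deduce Corollary \ref{cor:main}, and describe an irreducible lattice for which $E$ is measure-hyperfinite.

\section{Treeability forces amenable stabilisers}\label{sec:tree}

\subsection{Heuristics}

Think of the case of two trees. An end of $T_1$ does not remember any position in $T_2$. Since $K_2$ acts trivially on $\partial T_1$, a typical orbit in $\partial T_1$ should look like the product of a tree, rooted at infinity, with the graph $K_2\backslash T_2$.

The tree direction does not preserve a measure, but this is repaired by replacing rays with bi-infinite geodesics. One then gets a relation preserving a finite measure, whose classes look like the product of a line with $K_2\backslash T_2$. The line makes this relation as cheap to generate as possible, and a relation that is both this cheap and treeable is hyperfinite. Thus treeability should force $K_2\backslash T_2$ to be amenable. For this picture to be correct we need typical ends to have no unexpected stabilisers, and this is the first thing we prove.

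\subsection{Setup}

We will use the following facts about countable Borel equivalence relations.

\begin{description}
\item[Fact 1] Hyperfinite relations are treeable. Both properties pass to Borel subrelations and to restrictions to Borel subsets, and they pull back under Borel reductions. A relation is hyperfinite if its restriction to a Borel set meeting every class is hyperfinite, or if it contains a hyperfinite relation with finite index. See \cite[Propositions 1.3 and 3.3]{JKL}.
\item[Fact 2] If a countable group acts freely preserving a probability measure, and the orbit relation is hyperfinite on a conull set, then the group is amenable \cite[Proposition 1.7]{JKL}.
\item[Fact 3] Let $R$ be a treeable relation with infinite classes that preserves a probability measure. Suppose that for every $\epsilon>0$ it is generated by countably many partial Borel bijections whose domains have total measure at most $1+\epsilon$ (that is, $R$ has cost $1$). Then $R$ is hyperfinite on a conull set \cite[Sections III and IV]{Ga}.
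\end{description}

The automorphisms of $X$ permute the factors, so a finite index subgroup of $G$ preserves each of them. For the rest of this section we assume that $G$ itself does.

Fix a vertex $v=(v_1,\dots,v_n)$ of $X$. For $I\subseteq[n]$ we write $T_I=\prod_{i\in I}T_i$ and $v_I=(v_i)_{i\in I}$. We let $\Gamma_I$ be the image of $G$ in $\prod_{i\in I}\mathrm{Aut}(T_i)$, and we let $H_I<\Gamma_I$ be the stabiliser of $v_I$. The subgroup of $G$ fixing a vertex $y$ of some $T_J$ is denoted $G_y$.

\begin{lemma}\label{lem:stab}
Let $[n]=I\sqcup J$ and let $y$ be a vertex of $T_J$. Then $G_y$ acts properly and cocompactly on $T_I$, and it is commensurated by $G$.
\end{lemma}

\begin{proof}
Properness is inherited from the action on $X$. There are finitely many $G$-orbits of vertices of $X$, and if $(x,y)$ and $(x',y)$ lie in the same one then $x'\in G_yx$. This gives cocompactness. Finally, $G_y$ preserves the spheres of $T_J$ centred at $y$, which are finite, so $G_y\cap G_{gy}$ has finite index in $G_y$ for every $g\in G$.
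\end{proof}

\subsection{Essential freeness}\label{subsec:free}

Let $T$ be one of the factors. The non-backtracking walk from a vertex $u$ of $T$ chooses each step uniformly among the edges other than the one it has just crossed. We denote by $\nu_u$ the law of the end it converges to. Clearly $g\nu_u=\nu_{gu}$ for $g\in\mathrm{Aut}(T)$.

Given two vertices $u,u'$, we can partition $\partial T$ into the boundaries of finitely many half-trees containing neither of them. On each of these, $\nu_u$ and $\nu_{u'}$ are positive multiples of each other. Hence the class of $\nu_u$ is independent of $u$. By cocompactness, every sufficiently long segment of $T$ has an interior vertex of valence at least $3$, so $\nu_u$ has no atoms.

We let $\nu_I$ be the product of the measures $\nu_{v_i}$, for $i\in I$. The visual measure class on $\mathcal C$ is that of $\sum_I\nu_I$.

The next lemma is where we exploit that the same group acts cocompactly and properly on the whole product.

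\begin{lemma}\label{lem:balls}
If $g\in G$ fixes pointwise arbitrarily large balls of $T_j$, then it acts trivially on $T_j$.
\end{lemma}

\begin{proof}
Let $y$ be a vertex of the product of the other factors, and say that $g$ fixes the ball of radius $k$ around the vertex $x_k$, for all $k$. By Lemma \ref{lem:stab} there are a vertex $x$ of $T_j$ and, for infinitely many $k$, elements $h_k\in G_y$ with $h_kx_k=x$.

The conjugate $g_k=h_kgh_k^{-1}$ fixes the ball of radius $k$ around $x$, and $d(y,g_ky)=d(y,gy)$. Hence all $g_k$ move the vertex $(x,y)$ of $X$ by the same distance, and by properness they take finitely many values. A value that occurs infinitely often acts trivially on $T_j$, and then so does its conjugate $g$.
\end{proof}

Cocompact lattices in products of two trees are closely related to bireversible automata \cite{GM}, and for the groups generated by such automata the analogue of the following statement is proven in \cite{SVV}.

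\begin{prop}\label{prop:free}
For every non-empty $I$, the action of $\Gamma_I$ on $\partial_I$ is free on an invariant $\nu_I$-conull Borel set.
\end{prop}

\begin{proof}
Since $\Gamma_I$ is countable and $\nu_I$ is a product measure, it suffices to show that if $g\in G$ acts non-trivially on $T=T_j$ then it fixes a null set of ends of $T$. If $g$ fixes no vertex then it fixes at most two ends, and we are done since there are no atoms.

Suppose that $g$ fixes a vertex $u$. An end is then fixed if and only if the ray from $u$ to it is fixed pointwise. By Lemma \ref{lem:balls} there is $r$ such that every ball of radius $r$ contains a vertex moved by $g$. Let $\Delta$ be the maximal valence of $T$.

Suppose that the walk from $u$ has reached the vertex $x$. As $T$ has no leaves, its trajectory can be continued without backtracking for $r+1$ steps, to some vertex $x'$. The ball of radius $r$ around $x'$ lies in the component of $T-\{x\}$ containing $x'$, and it contains a vertex $x''$ moved by $g$. The segment $[x,x'']$ is therefore a non-backtracking continuation of the trajectory, of length at most $2r+1$, and the walk follows it with probability at least $\Delta^{-(2r+1)}$. This bound holds whatever the past trajectory is, so almost surely the walk visits a vertex moved by $g$.
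\end{proof}

\subsection{Geodesics and cost}

Fix a non-empty $I\subseteq[n]$, and write $\Gamma=\Gamma_I$. For $i\in I$ let $\mathcal L_i$ be the space of bi-infinite geodesics $\ell:\mathbb Z\to T_i$. Given a geodesic segment $x_a,\dots,x_b$ with $a<b$, we set
\[ m_i\big(\{\ell \mid \ell(k)=x_k \text{ for } a\leq k\leq b\}\big)=\prod_{a<k<b}\frac{1}{\deg(x_k)-1}. \]
This formula is consistent with extending the segment at either end, so it defines a $\sigma$-finite measure on $\mathcal L_i$. The measure is invariant under $\mathrm{Aut}(T_i)$ and under the shift of the parameter. The set $\{\ell(0)=u\}$ has measure $\deg(u)$, and the forward endpoint map pushes the restriction of $m_i$ to this set to $\deg(u)\nu_u$.

Let $(\mathcal L,m)$ be the product of the spaces $(\mathcal L_i,m_i)$, and let $p:\mathcal L\to\partial_I$ be the forward endpoint map. The group $\Gamma\times\mathbb Z^I$ acts on $\mathcal L$ preserving $m$, where $\mathbb Z^I$ acts by shifts. The map $p$ is $\Gamma$-equivariant and $\mathbb Z^I$-invariant, and preimages of null sets are null.

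Fix a $\Gamma$-invariant conull Borel set $B\subseteq\partial_I$ on which $\Gamma$ acts freely. We denote by $\mathcal L_B$ its preimage, and by $R$ the orbit relation of $\Gamma\times\mathbb Z^I$ on $\mathcal L_B$. This action is free: if $(\gamma,t)$ fixes $\ell$ then $\gamma$ fixes $p(\ell)$, so that $\gamma=1$ and hence $t=0$.

\begin{lemma}\label{lem:pull}
If the orbit relation of $\Gamma$ on $B$ is treeable, then so is $R$.
\end{lemma}

\begin{proof}
Let $D$ be the space of tuples of ordered pairs of distinct ends $(\xi_i^-,\xi_i^+)_{i\in I}$ such that $(\xi_i^+)_{i\in I}\in B$. Since $\Gamma$ acts freely on $B$, the projection $D\to B$ maps each $\Gamma$-orbit bijectively onto a $\Gamma$-orbit. A Borel forest spanning the orbits in $B$ therefore lifts to one spanning the orbits in $D$. The endpoint map $\mathcal L_B\to D$ is a Borel reduction of $R$ to the orbit relation on $D$, and we conclude by Fact 1.
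\end{proof}

We now pass to a set of finite measure. Let $F<\Gamma$ be the image of $G_y$, where $y$ is a vertex of $T_{[n]-I}$. By Lemma \ref{lem:stab}, $F$ acts properly and cocompactly on $T_I$ and it is commensurated by $\Gamma$.

Every finite index subgroup $F'<F$ has a Borel fundamental domain of finite measure in $\mathcal L_B$. Indeed, choose representatives $u$ for the finitely many $F'$-orbits of vertices of $T_I$, and for each of them choose a Borel transversal for the finite group $F'_u$ acting on $\{\ell\in\mathcal L_B\mid\ell(0)=u\}$. We identify $F'\backslash\mathcal L_B$ with such a domain. The group $\mathbb Z^I$ acts freely on $F'\backslash\mathcal L_B$, preserving the measure.

Let $W=F\backslash\mathcal L_B$, rescale $m$ so that $m(W)=1$, and let $R_W$ be the restriction of $R$ to $W$. This relation preserves the measure and has infinite classes. The following is a version of Gaboriau's argument for commuting transformations \cite{Ga}, with finite correspondences in place of transformations.

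\begin{lemma}\label{lem:cost}
The relation $R_W$ has cost $1$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, and let $s$ be the shift in one of the coordinates. Enumerate $\Gamma\times\mathbb Z^I$ as $a_k=(\gamma_k,t_k)$, $k\geq1$. The subgroup $F_k=F\cap\gamma_k^{-1}F\gamma_k$ has finite index in $F$. We set $W_k=F_k\backslash\mathcal L_B$, and we have well-defined maps
\[ \alpha_k,\beta_k:W_k\to W,\qquad \alpha_k(F_k\ell)=F\ell,\quad \beta_k(F_k\ell)=Fa_k\ell. \]
Both commute with $s$, and $R_W$ consists exactly of the pairs $(\alpha_k(z),\beta_k(z))$ with $k\geq1$ and $z\in W_k$.

All $\langle s\rangle$-orbits in the finite measure space $W_k$ are infinite. By the marker lemma \cite[Lemma 6.7]{KM}, there is a Borel set $A_k\subseteq W_k$ of measure at most $2^{-k}\epsilon$ that meets all of them. We can partition $A_k$ into countably many Borel pieces, on each of which $\alpha_k$ and $\beta_k$ are given by fixed elements of $\Gamma\times\mathbb Z^I$, and so are injective and measure preserving. Hence the pairs $(\alpha_k(z),\beta_k(z))$ with $z\in A_k$ are the graphs of countably many partial bijections of $W$, whose domains have total measure $m(A_k)$.

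These partial bijections, for all $k$, together with $s:W\to W$, have domains of total measure at most $1+\epsilon$. To see that they generate $R_W$, let $z\in W_k$ and choose $q$ with $s^qz\in A_k$. Then $s^q\alpha_k(z)=\alpha_k(s^qz)$ is joined by one of the partial bijections to $\beta_k(s^qz)=s^q\beta_k(z)$.
\end{proof}

Putting the last three results together, we obtain the main result of this section.

\begin{prop}\label{prop:tree_to_amen}
If the orbit relation of $G$ on $\partial_I$ is treeable on a $\nu_I$-conull Borel set, then $H_I$ is amenable.
\end{prop}

\begin{proof}
Intersect the translates of the given set with the set from Proposition \ref{prop:free}. As $\nu_I$ is quasi-invariant, this gives an invariant conull set $B$ on which $\Gamma$ acts freely with treeable orbit relation. By Lemma \ref{lem:pull}, $R$ and hence $R_W$ are treeable. By Lemma \ref{lem:cost} and Fact 3, $R_W$ is hyperfinite on a conull set $W'\subseteq W$. By Fact 1, $R$ is hyperfinite on $FW'$, which is conull in $\mathcal L_B$.

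The group $H_I$ acts freely on $\{\ell\in\mathcal L_B\mid\ell(0)=v_I\}$, preserving its finite and non-zero measure. The orbit relation of this action is contained in $R$, so it is hyperfinite on a conull set, and Fact 2 applies.
\end{proof}

\section{Amenable quotients give measure-hyperfinite relations}\label{sec:amen}

In this section we translate amenability of the groups $H_I$ into amenability of $G/N$, and prove the results stated in the introduction. We write $\hat\jmath=[n]-\{j\}$, and we regard $H_\emptyset$ as the trivial group.

\begin{lemma}\label{lem:quot}
Suppose that $G$ preserves the factors. Then the following are equivalent.
\begin{enumerate}
\item $G/N$ is amenable.
\item $H_{\hat\jmath}$ is amenable for every $j$.
\item $H_I$ is amenable for every $I$.
\end{enumerate}
The same holds with ``finite'' in place of ``amenable''.
\end{lemma}

\begin{proof}
Let $Z_j$ be the quotient graph $K_j\backslash T_j$, which is connected and locally finite. Let $[n]=I\sqcup J$ and set $N_J=\prod_{j\in J}K_j$, a normal subgroup of $G$ that acts trivially on $T_I$. Since $K_j$ only moves the $j$-th coordinate, the $N_J$-orbits of vertices of $T_J$ are the vertices of $\prod_{j\in J}Z_j$.

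The group $G_{v_I}/N_J$ acts on this product, cocompactly by Lemma \ref{lem:stab}. The stabiliser of the vertex $N_Jy$ is the image of the finite group $G_{v_I}\cap G_y$, so the action is proper. Hence $G_{v_I}/N_J$ is finitely generated and quasi-isometric to $\prod_{j\in J}Z_j$.

For $J=\{j\}$ the group in question is $H_{\hat\jmath}$. Therefore, in general, $G_{v_I}/N_J$ is quasi-isometric to $\prod_{j\in J}H_{\hat\jmath}$. Amenability and finiteness are quasi-isometry invariants, so the case $I=\emptyset$ shows that (1) and (2) are equivalent. Since $H_I$ is a quotient of $G_{v_I}/N_J$, we also get that (2) implies (3). Finally, (2) is a special case of (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G_0$ be the finite index subgroup that preserves each factor. It contains $N$, and its orbit relation $E_0$ on $\mathcal C$ has finite index in $E$. We use the notation of Section \ref{sec:tree} for $G_0$.

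Suppose that (1) holds. By Lemma \ref{lem:quot} each $H_I$ is amenable, and hence so are all vertex stabilisers for the action of $\Gamma_I$ on $T_I$, since they are commensurable with $H_I$. If a countable group acts on a finite-dimensional CAT(0) cube complex with amenable vertex stabilisers, then its action on the Roller compactification is topologically amenable \cite[Section 4]{GN}. The orbit relation is then hyperfinite on a conull set for every quasi-invariant measure \cite{CFW}. We apply this to $\Gamma_I$ and $T_I$, whose Roller boundary contains $\partial_I$ as an invariant subset.

Any probability measure on $\mathcal C$ is absolutely continuous with respect to a $G$-quasi-invariant one. For the latter, $E_0$ is hyperfinite on a conull set, which we can shrink to be $G$-invariant. Then $E$ is hyperfinite on the same set by Fact 1, proving (2).

Item (2) implies (3) by Fact 1, and (3) clearly implies (4). If (4) holds, then $E_0$ is treeable on a conull subset of each $\partial_I$. All $H_I$ are then amenable by Proposition \ref{prop:tree_to_amen}, and (1) follows from Lemma \ref{lem:quot}.

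Finally, if $G/N$ is finite then each $\Gamma_I$ acts on $T_I$ with finite vertex stabilisers, by Lemma \ref{lem:quot}. By \cite[Theorem 1.1]{Oy}, such an action on a product of trees of bounded valence induces a hyperfinite relation on the Roller boundary, and in particular on $\partial_I$. So $E_0$ is hyperfinite, and hence so is $E$.
\end{proof}

For residually finite groups, the gap between finite and amenable disappears. The argument below is a variant of the well-known one, going back to \cite{BM}, that an irreducible lattice acting non-faithfully on a factor is not residually finite. We use the theorem of Caprace, Kropholler, Reid and Wilson \cite{CKRW} that a separable commensurated subgroup of a finitely generated group has a finite index subgroup that is normal in the whole group.

\begin{lemma}\label{lem:rf}
If $G$ is residually finite and $G/N$ is amenable, then $G/N$ is finite.
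\end{lemma}

\begin{proof}
We can assume that $G$ preserves the factors. Fix $j$. The group $G_{v_{\hat\jmath}}$ acts properly and cocompactly on $T_j$, so it is virtually a non-abelian free group. Its quotient $H_{\hat\jmath}$ by $K_j$ is amenable by Lemma \ref{lem:quot}. Hence $K_j$ contains elements $a,b$ that generate a free group of rank $2$. By properness they are hyperbolic on $T_j$, and their axes share no end. Let $C$ be the centraliser of $\{a,b\}$ in $G$.

We claim that $C$ is commensurable with $G_{v_j}$. First, $C$ preserves the projection of one axis to the other, which is finite. So the orbit $Cv_j$ is finite, and $C\cap G_{v_j}$ has finite index in $C$. Conversely, all conjugates of $a$ by elements of $G_{v_j}$ lie in $K_j$ and move $v_j$ by the same distance. By properness there are finitely many of them, and likewise for $b$. So $C\cap G_{v_j}$ has finite index in $G_{v_j}$, proving the claim.

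It follows from Lemma \ref{lem:stab} that $C$ is commensurated. It is also separable, being a centraliser in a residually finite group. Hence it has a finite index subgroup $M$ that is normal in $G$. Since $M$ has a finite orbit, its fixed set in the geometric realisation of $T_j$ is a non-empty $G$-invariant subtree. As the action is cocompact and $T_j$ has no leaves, this subtree is all of $T_j$. Thus a finite index subgroup of $G_{v_j}$ acts trivially on $T_j$, that is, $H_{\{j\}}$ is finite.

This holds for all $j$, and $H_I$ embeds in $\prod_{i\in I}H_{\{i\}}$, so we conclude by Lemma \ref{lem:quot}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $G$ be simple and $n\geq2$. Then $G$ preserves the factors, and each $K_j$ is a proper normal subgroup, so $N$ is trivial. By Lemma \ref{lem:stab}, $G$ contains a non-abelian free group. Hence $G/N$ is not amenable, and $E$ is not treeable by Theorem \ref{thm:main}.

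Now let $G$ be residually finite. Item (1) implies (2) by Theorem \ref{thm:main}, and (2) implies (3) by Fact 1. If (3) holds then $G/N$ is amenable by Theorem \ref{thm:main}, and (1) follows from Lemma \ref{lem:rf}.
\end{proof}

We finish by showing that ``amenable'' cannot be replaced by ``finite'' in item (1) of Theorem \ref{thm:main}. Bireversible automata of the kind used here, which generate lamplighter groups, were found by Bondarenko, D'Angeli and Rodaro \cite{BDR}.

\begin{prop}\label{prop:example}
The group
\[ G=\langle\, s_a,\,t_x\ \ (a,x\in\mathbb F_3)\mid s_at_x=t_{a+x}s_{a-x}\,\rangle \]
acts freely and cocompactly on a product of two $6$-regular trees, and $G/N$ is infinite and amenable. In particular, $G$ is not reducible but $E$ is measure-hyperfinite.
\end{prop}

\begin{proof}
Each of the pairs $(a,x)$, $(a,a+x)$, $(a-x,x)$ and $(a-x,a+x)$ determines $(a,x)$. So the link of the vertex in the presentation complex is complete bipartite, and the universal cover is a product of two $6$-regular trees. We can identify $T_1$ with the Cayley tree of the free group $\langle t_x\rangle$, with $G_{v_1}=\langle s_a\rangle$, and similarly for $T_2$ with the roles of the letters exchanged.

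The group $\langle s_a\rangle$ preserves the set of vertices of $T_1$ given by positive words in the $t_x$. Encode an infinite positive word $t_{x_0}t_{x_1}\cdots$ as $f=\sum x_kz^k\in\mathbb F_3[[z]]$. The relations show that $s_a$ maps it to $\sum(a_k+x_k)z^k$, where $a_0=a$ and $a_{k+1}=a_k-x_k$. In other words, $s_a$ acts as the affine map
\[ f\mapsto\frac{a+(1+z)f}{1-z}. \]
These maps generate a metabelian group, which is infinite because $(1+z)/(1-z)$ has infinite order.

We claim that this group is $H_{\{1\}}$. Let $P$ be the finite set of elements of $\langle s_a\rangle$ of word length at most $r$ that fix all positive words. If $g\in P$, the relations give $gt_x=t_xg'$ with $g'\in\langle s_a\rangle$ of length at most $r$, and $g'$ again fixes all positive words. So $t_x^{-1}Pt_x\subseteq P$, and equality holds by finiteness. Thus $P$ is normalised by $\langle t_x\rangle$. Since it fixes $v_1$, it fixes all of $T_1$, and the claim follows as $r$ is arbitrary.

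The relations can also be written as $t_ys_b=s_{-y-b}t_{b-y}$. The same argument then shows that $H_{\{2\}}$ is generated by the affine maps $f\mapsto-(y+(1-z)f)/(1+z)$, so it is also infinite and metabelian. We conclude by Lemma \ref{lem:quot} and Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{CKRW20}

\bibitem[Ada88]{Ad}
S.~Adams, \emph{Indecomposability of treed equivalence relations}, Israel J. Math. \textbf{64} (1988), 362--380.

\bibitem[BDR16]{BDR}
I.~Bondarenko, D.~D'Angeli and E.~Rodaro, \emph{The lamplighter group $\mathbb Z_3\wr\mathbb Z$ generated by a bireversible automaton}, Comm. Algebra \textbf{44} (2016), 5257--5268.

\bibitem[BM00]{BM}
M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 151--194.

\bibitem[CFW81]{CFW}
A.~Connes, J.~Feldman and B.~Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

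\bibitem[CKRW20]{CKRW}
P.-E.~Caprace, P.~H.~Kropholler, C.~D.~Reid and J.~S.~Wilson, \emph{On the residual and profinite closures of commensurated subgroups}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 411--432.

\bibitem[Gab00]{Ga}
D.~Gaboriau, \emph{Co\^ut des relations d'\'equivalence et des groupes}, Invent. Math. \textbf{139} (2000), 41--98.

\bibitem[GM05]{GM}
Y.~Glasner and S.~Mozes, \emph{Automata and square complexes}, Geom. Dedicata \textbf{111} (2005), 43--64.

\bibitem[GN11]{GN}
E.~Guentner and G.~A.~Niblo, \emph{Complexes and exactness of certain Artin groups}, Algebr. Geom. Topol. \textbf{11} (2011), 1471--1495.

\bibitem[JKL02]{JKL}
S.~Jackson, A.~S.~Kechris and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[KM04]{KM}
A.~S.~Kechris and B.~D.~Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Mathematics, vol.~1852, Springer, 2004.

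\bibitem[Oya26]{Oy}
K.~Oyakawa, \emph{Borel complexity for product of trees and commuting partial maps}, arXiv:2609.34068 (2026).

\bibitem[SVV11]{SVV}
B.~Steinberg, M.~Vorobets and Y.~Vorobets, \emph{Automata over a binary alphabet generating free groups of even rank}, Internat. J. Algebra Comput. \textbf{21} (2011), 329--354.

\bibitem[Zim87]{Zi}
R.~J.~Zimmer, \emph{Amenable actions and dense subgroups of Lie groups}, J. Funct. Anal. \textbf{72} (1987), 58--64.

\end{thebibliography}

\end{document}
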